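# A short proof of KPZ fixed point convergence for ASEP and the stochastic six-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal, Corwin and Hegde proved that ASEP and the stochastic six-vertex model, started from general initial data under the basic coupling, converge to KPZ fixed points driven by a single directed landscape. We give a short proof of their theorem. Like theirs, it starts from the known convergence for step initial data. Everything else is elementary. The main step is an approximate variational formula: at time $t$, the height function from arbitrary initial data equals a maximum over step solutions, up to an error of order $(\log t)^{3/2}$.

## 1. Introduction

### What was known

Matetski, Quastel and Remenik [13] constructed the KPZ fixed point as the scaling limit of TASEP. It can be written as a variational problem in the directed landscape of Dauvergne, Ortmann and Virág [7, 14]. Quastel and Sarkar [15] introduced an approach to other exclusion processes by comparison with TASEP. Dauvergne and Zhang [8] showed how to pass from fixed point convergence to landscape convergence.

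For the asymmetric simple exclusion process (ASEP) and the stochastic six-vertex model (S6V), Aggarwal, Corwin and Hegde first proved that coupled step initial data converge to the directed landscape [1]. In [2] they deduced convergence from general initial data, which is Theorem 2 below. I know of no other proof of that theorem, and [2] remains the reference in recent work such as [3].

The difficulty in [2] is to pass from step data to general data. For TASEP, Seppäläinen's envelope property [16] expresses every solution as a maximum of step solutions. This identity fails when the asymmetry parameter $q$ is positive. The proof in [2] therefore works through five classes of initial data: Bernoulli data, compact perturbations of them, data with two different Bernoulli tails, continuous data, and upper semicontinuous data. A further argument upgrades marginal convergence to joint convergence. Besides [1], that proof uses:

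- the Baik–Rains limit theorem for stationary ASEP and S6V [4];
- the convergence of TASEP [13];
- an approximate monotonicity theorem for S6V;
- an overtaking bound for coloured particles [9].

### What is new

1. **The envelope property holds for $q>0$ up to a polylogarithmic error** (Theorem 1). This is true under the basic coupling, for both models, and uniformly over all initial data. To my knowledge the result is new.
2. **Theorem 2 follows directly, at full strength.** We use none of the four results listed above and no lemma of [2]. The two models and all initial data are treated together. Joint convergence is automatic, because the variational formula is pathwise.

The proof of Theorem 1 rests on two observations. First, if $g-f$ is monotone, the dynamics almost commute with taking the maximum of $f$ and $g$. Second, any initial profile on $n$ sites can be built from step profiles by about $\log_2 n$ rounds of maxima of exactly this kind.

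### Borrowed ideas

Controlling the order of second class particles by a blocking measure goes back to [11] and [5]. For related estimates see [15, Lemma B.1] for ASEP and [9, 10] for S6V. Lemma 3 is an estimate of this type. It needs only reversibility, and not stochastic domination, which is delicate for S6V [10]. Lemma 4 adapts the comparison with stationary data that is standard in last passage percolation; see for example [6].

## 2. Definitions and statements

### 2.1 One description of both models

Fix $q\in[0,1)$ and, for S6V, $b\in(0,1)$ (called $b^{\to}$ in [2]). Constants may depend on the model parameters.

A *profile* is a function $f:\mathbb Z\to\mathbb Z$ whose increments $\nabla f(x)=f(x)-f(x-1)$ lie in $\{0,1\}$. A *gate* at $x$ carries marks $(R,L)\in\{0,1\}^2$ and acts on the pair $(\nabla f(x),\nabla f(x+1))$ as follows.

- If the pair is $(1,0)$ and $R=1$, the gate lowers $f(x)$ by $1$.
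- If the pair is $(0,1)$ and $L=1$, the gate raises $f(x)$ by $1$.

In these two cases the increments are exchanged. Otherwise the gate does nothing.

Let $h(x,t)$ be the height function of [2], which drops by $1$ across each particle.

**ASEP.** At each site, gates occur at the times of an independent Poisson process of rate $1+q$. The marks are $(1,0)$ with probability $1/(1+q)$ and $(0,1)$ otherwise. With $f_t(x)=-h(x,t)$, this is the usual graphical construction.

**S6V.** At each time $t=1,2,\dots$, one gate is applied at every site, in order from left to right. The marks $R$ and $L$ are independent, with means $b$ and $qb$. The correspondence is $f_t(x)=h(x+t,t)+x$.

To check this, record an empty edge as $1$ and an occupied edge as $0$. The vertex $(t,y)$ replaces the pair (vertical input, horizontal input) by the pair (horizontal output, vertical output). Place this pair at the sites $x=y-t$ and $x+1$. A lone horizontal arrow going straight is the move $(1,0)\to(0,1)$, and a lone vertical arrow going straight is the move $(0,1)\to(1,0)$. So the vertex is a gate, with marks $(X^{\to}_{(t,y)},X^{\uparrow}_{(t,y)})$ in the notation of [2]. If $v$ is the number of arrows leaving the vertex vertically, then $f_t(x)=f_{t-1}(x+1)-1+v$. This is the defining recursion $h(y,t)=h(y,t-1)+v$.

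In both models, given the sites and order of the gates, the pairs of marks are i.i.d. and satisfy
$$\mathbb P(L=1)=q\,\mathbb P(R=1).\tag{1}$$

Call a gate *active* if $(R,L)\ne(0,0)$. Almost surely there are sites arbitrarily far out in both directions with no active gate up to time $t$. They cut $\mathbb Z$ into finite intervals that evolve separately. This defines the evolution $\Phi_t f$ for all profiles $f$ at once, which is the *basic coupling*. Clearly $\Phi_t$ commutes with adding constants.

We use two standard facts.

**(F1) Gates preserve the relation $\nabla f\le\nabla g$.** Indeed, a gate fixes the pairs $(0,0)$ and $(1,1)$, and the other two pairs are not comparable with each other.

**(F2) The law of i.i.d. Bernoulli$(p)$ increments is stationary, for each $p\in(0,1)$.** For ASEP see [12, Chapter VIII]. For S6V, choose $r\in(0,1)$ with
$$r(1-p)(1-b)=p(1-r)(1-qb).$$
Then a gate maps the law $\mathrm{Ber}(r)\otimes\mathrm{Ber}(p)$ to $\mathrm{Ber}(p)\otimes\mathrm{Ber}(r)$. So a sweep started at site $-n$, with an independent $\mathrm{Ber}(r)$ increment placed there, leaves i.i.d. $\mathrm{Ber}(p)$ increments behind it. To the right of its first inactive gate it agrees with the true sweep. Now let $n\to\infty$.

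### 2.2 The approximate variational formula

In both models, step initial data correspond, up to additive constants, to the *wedges* $w_y(x)=\min(x-y,0)$. Put
$$G_t(y,x)=\Phi_t w_y(x).$$
Every profile satisfies $f=\max_y\,(f(y)+w_y)$. The failure of this identity at time $t$ is measured by
$$D_t(f,x)=\Phi_t f(x)-\sup_{y\in\mathbb Z}\big(f(y)+G_t(y,x)\big).$$

**Theorem 1.** *In both models, $D_t(f,x)\ge0$ almost surely. For every $A>0$ there is a constant $C$ such that, for all profiles $f$, all $x\in\mathbb Z$ and all times $t\ge2$,*
$$\mathbb P\big(D_t(f,x)>C(\log t)^{3/2}\big)\le Ct^{-A}.$$

### 2.3 The scaling

For ASEP, fix $\alpha\in(-1,1)$ and put
$$\mu=\tfrac14(1-\alpha)^2,\qquad \sigma=\tfrac12(1-\alpha^2)^{2/3}.$$
For S6V, let $z=(1-b)/(1-qb)$, fix $\alpha\in(z,1/z)$, and put
$$\mu=-\frac{(\sqrt\alpha-\sqrt z)^2}{1-z},\qquad \sigma=\frac{(z/\alpha)^{1/6}(1-\sqrt{z\alpha})^{2/3}(\sqrt\alpha-\sqrt z)^{2/3}}{1-z}.$$
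Write $\mu'=d\mu/d\alpha\in(-1,0)$. For $\varepsilon>0$ define the following quantities.

| | $\rho$ | $T_t$ | $u_t$ | $\kappa_t$ |
|---|---|---|---|---|
| ASEP | $-\mu'$ | $2t/((1-q)\varepsilon)$ | $2\alpha t/\varepsilon$ | $-2\mu t/\varepsilon$ |
| S6V | $1+\mu'$ | $\lfloor t/\varepsilon\rfloor$ | $\alpha t/\varepsilon-T_t$ | $u_t+\mu t/\varepsilon$ |

The height and space scales are
$$\delta=\sigma^{-1}\varepsilon^{1/3},\qquad \ell=\frac{2\sigma^2}{\rho(1-\rho)}\,\varepsilon^{-2/3}.$$

Extend profiles and $G_t$ to real spatial arguments by linear interpolation in each variable. For $0\le s<t$, set $(T,u,\kappa)=(T_t-T_s,\,u_t-u_s,\,\kappa_t-\kappa_s)$. For an initial profile $f^\varepsilon$ define
$$
\begin{aligned}
\mathfrak h_0^\varepsilon(y)&=\delta\big(f^\varepsilon(\ell y)-\rho\ell y\big),\\
\mathfrak h^\varepsilon(\mathfrak h_0^\varepsilon,s;x,t)&=\delta\big(\Phi_Tf^\varepsilon(u+\ell x)-\rho\ell x-\kappa\big),\\
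\mathcal L^\varepsilon(y,s;x,t)&=\delta\big(G_T(\ell y,u+\ell x)-\rho\ell(x-y)-\kappa\big).
\end{aligned}
$$
Here $\Phi_T$ and $G_T$ are built from one common family of gates, with $(\lfloor u_s\rfloor,T_s)$ taken as the space-time origin.

For $s=0$ these are the definitions of [2], rewritten using §2.1. For $s>0$, the choice of origin means that space is always measured from the same characteristic line. This shift is not displayed in [2], but it is needed for data started at different times to see the same landscape.

### 2.4 The input and the main theorem

Let $\mathcal L$ be the directed landscape. It is continuous, and the law of $\mathcal L(y,s;x,t)+(x-y)^2/(t-s)$ does not depend on $(x,y)$ [7]. Convergence of continuous functions will always mean uniform convergence on compact sets.

Our one deep input concerns step data only. It is also the starting point of [2].

**Input** ([1], Corollaries 2.12 and 2.22 in the numbering quoted in [2]). *In both models, as $\varepsilon\to0$, the functions $\mathcal L^\varepsilon(\cdot,s;\cdot,t)$ converge in law to $\mathcal L(\cdot,s;\cdot,t)$, jointly over $s<t$ in any countable subset of $[0,\infty)$.*

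In [1] the S6V step data are cut off at a level above the window of observation. Arrows move only up and to the right, so inside the window the cutoff affects only the deterministic centring.

Say that $\mathfrak h_0^\varepsilon$ *converges admissibly* to a function $\mathfrak h_0:\mathbb R\to\mathbb R\cup\{-\infty\}$, not identically $-\infty$, if the following hold.

- **(H1)** There is $\lambda>0$ such that $\mathfrak h_0^\varepsilon(y)\le\lambda(1+|y|)$ for all $y$ and $\varepsilon$.
- **(H2)** If $y_\varepsilon\to y$, then $\limsup \mathfrak h_0^\varepsilon(y_\varepsilon)\le\mathfrak h_0(y)$.
- **(H3)** For each $y$ there are $y_\varepsilon\to y$ with $\liminf \mathfrak h_0^\varepsilon(y_\varepsilon)\ge\mathfrak h_0(y)$.

The hypotheses of [2] imply admissible convergence. Condition (H1) is assumed there. Local convergence in UC, which is local Hausdorff convergence of hypographs to that of an upper semicontinuous function, gives (H2) and (H3). The assumption $\sup_{[-\lambda,\lambda]}\mathfrak h_0^\varepsilon\ge-\lambda$, together with (H2), gives $\mathfrak h_0\not\equiv-\infty$.

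**Theorem 2** (the main theorem of [2]). *Consider either model, with any parameters as above. For $i=1,\dots,N$, let $s_i\ge0$ and let $\mathfrak h_0^{(i),\varepsilon}$ converge admissibly to $\mathfrak h_0^{(i)}$. Let $\mathcal T\subset(0,\infty)$ be countable. Then, under the basic coupling, as $\varepsilon\to0$,*
$$\mathfrak h^\varepsilon(\mathfrak h_0^{(i),\varepsilon},s_i;\cdot,t)\ \xrightarrow{\ d\ }\ \sup_{y\in\mathbb R}\Big(\mathfrak h_0^{(i)}(y)+\mathcal L(y,s_i;\cdot,t)\Big),$$
*jointly over $i$ and over $t\in\mathcal T$ with $t>s_i$.*

## 3. Proof of Theorem 1

Write $f\vee g$ for the pointwise maximum, and set $C_q=\prod_{j\ge1}(1-q^{j/2})^{-1}<\infty$.

**Lemma 3.** *Let $\Phi$ be a composition of finitely many gates at deterministic sites, with i.i.d. pairs of marks satisfying (1). Let $f$ and $g$ be profiles that agree at some point. Suppose that $\nabla f\le\nabla g$, with equality at all but finitely many sites. Then*
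$$E:=\Phi(f\vee g)-(\Phi f\vee\Phi g)\ge0,\qquad\text{and}\qquad \mathbb P\big(\max_xE(x)\ge k\big)\le C_q\,q^{k^2/2}\quad\text{for } k\ge1.$$

*Proof.* Let $m=f\vee g$, and choose $x_0$ with $f(x_0)=g(x_0)$. Since $g-f$ is nondecreasing, $m=f$ to the left of $x_0$ and $m=g$ to the right of $x_0$. Hence $\nabla f\le\nabla m\le\nabla g$, and by (F1) this ordering persists as the gates are applied.

At each stage, give site $x$ the *colour*
$$\nabla f(x)+\nabla m(x)+\nabla g(x)\in\{0,1,2,3\}.$$
A gate that sees the colours $(i,j)$ exchanges them if $i>j$ and $R=1$, or if $i<j$ and $L=1$. Otherwise it does nothing. Reading the colours $1$ and $2$ from left to right gives a finite word, which is initially $1\cdots12\cdots2$. Let $W$ be the final word. For a word $\omega$, let $\operatorname{inv}(\omega)$ be the number of pairs in which a $2$ precedes a $1$.

The function $\Phi m-\Phi f$ vanishes far to the left, and it increases by $1$ exactly at the sites of colour $2$. The function $\Phi m-\Phi g$ vanishes far to the right, and it decreases by $1$ exactly at the sites of colour $1$. Therefore
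$$E(x)=\min\big(\#\{\text{sites}\le x\text{ of colour }2\},\ \#\{\text{sites}>x\text{ of colour }1\}\big).$$
So $E\ge0$, and $\max_x E(x)\ge k$ forces $\operatorname{inv}(W)\ge k^2$.

We claim that for every rearrangement $\omega$ of the initial word,
$$\mathbb P(W=\omega)\le\pi(\omega):=q^{\operatorname{inv}(\omega)},\qquad\text{where }0^0=1.\tag{2}$$
Give each gate two independent copies of its marks. Use the second copy if both of the colours it sees lie in $\{1,2\}$, and the first copy otherwise. This does not change the law of the colour process. A gate that uses its first copy leaves the word unchanged.

The first copies determine the positions of the colours $0$ and $3$ at every stage. They therefore determine which gates use their second copy, and on which two adjacent letters of the word each such gate acts.

Condition on the first copies. The word then undergoes a fixed sequence of Markov moves. Each move acts on a given pair of adjacent letters, turning $21$ into $12$ with probability $\mathbb P(R=1)$, and $12$ into $21$ with probability $q\,\mathbb P(R=1)$. By detailed balance, each move preserves the measure $\pi$. The initial law is at most $\pi$ pointwise, because the initial word has no inversions. A Markov move that preserves $\pi$ also preserves this inequality. This proves (2).

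A rearrangement $\omega$ is determined by listing, for each $1$, the number of $2$'s before it. These numbers form a partition of $\operatorname{inv}(\omega)$. By (2) and the generating function for partitions,
$$\mathbb P\big(\operatorname{inv}(W)\ge k^2\big)\le q^{k^2/2}\sum_\omega q^{\operatorname{inv}(\omega)/2}\le C_q\,q^{k^2/2}.\qquad\square$$

*Proof of Theorem 1.* **Step 1: bisection.** For an integer interval $I=[a,a']$, let
$$f_I=\max_{y\in I}\,(f(y)+w_y).$$
This profile equals $f$ on $I$. Its increments are $1$ at all sites $\le a$ and $0$ at all sites $>a'$.

Split $I$ into $I'=[a,v]$ and $I''=[v+1,a']$, so that $f_I=f_{I'}\vee f_{I''}$. The pair $f_{I'},f_{I''}$ satisfies the hypotheses of Lemma 3:

- We have $\nabla f_{I'}\le\nabla f_{I''}$, because $\nabla f_{I''}=1$ at sites $\le v$ and $\nabla f_{I'}=0$ at sites $>v$.
- The increments are equal outside $I$.
- The two profiles agree at $v$ if $\nabla f(v+1)=1$, and at $v+1$ otherwise.

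Now take $I=[x-n,x+n]$ and halve it repeatedly, as evenly as possible, until only single sites remain. This takes $2n$ splits, arranged in $d=\lceil\log_2(2n+1)\rceil$ levels. Let $\Phi$ be as in Lemma 3, and apply the lemma to every split. Except with probability $2nC_q q^{k^2/2}$, every split has error at most $k$, and then each level contributes at most $k$. Since $f_{\{y\}}=f(y)+w_y$, we obtain
$$0\le\Phi f_I(x)-\max_{y\in I}\big(f(y)+\Phi w_y(x)\big)\le dk.\tag{3}$$
The lower bound always holds. The upper bound fails with probability at most $2nC_q q^{k^2/2}$.

**Step 2: finite speed of propagation.** Let $\Phi$ consist of the gates up to time $t$ at sites strictly between $x-n$ and $x+n$. For ASEP we condition on the Poisson times, so that (3) applies. These gates read only values in $I$, so $\Phi f_I(x)=\Phi f(x)$.

Compare the full evolution and the truncated evolution of any profile $g$. A first discrepancy at an interior site of $I$ can only be created by an active gate there, after a discrepancy has appeared at a neighbouring site. Hence $\Phi_t g(x)=\Phi g(x)$ for every $g$, unless, for one choice of sign, there is a chain of $n$ active gates at the sites $x\pm(n-1),\dots,x\pm1,x$, applied in this order by time $t$.

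For each sign, the expected number of such chains is at most
$$\frac{(2t)^n}{n!}\le e^{4t}2^{-n}\quad\text{for ASEP},\qquad \binom{n+t-1}{n}\theta^{2n}\le(1-\theta)^{-t}\theta^n\quad\text{for S6V}.$$
Here $\theta^2=1-(1-b)(1-qb)<1$ is the probability that an S6V gate is active. So in both models a chain exists with probability at most $2e^{Ct-cn}$, for constants $C,c>0$.

Letting $n\to\infty$ in the lower bound of (3) gives $D_t(f,x)\ge0$ almost surely. The upper bound gives
$$\mathbb P\big(D_t(f,x)>dk\big)\le2nC_q\,q^{k^2/2}+2e^{Ct-cn}.$$
Take $n=\lceil t^2\rceil$ and $k=\lceil C'\sqrt{\log t}\,\rceil$, with $C'$ large in terms of $A$ and $q$. $\square$

## 4. Proof of Theorem 2

For now fix $s<t$, and abbreviate
$$\mathcal L^\varepsilon(y;x)=\mathcal L^\varepsilon(y,s;x,t),\qquad \mathfrak h^\varepsilon(x)=\mathfrak h^\varepsilon(\mathfrak h_0^\varepsilon,s;x,t),\qquad V^\varepsilon(x)=\sup_{y\in\mathbb R}\big(\mathfrak h_0^\varepsilon(y)+\mathcal L^\varepsilon(y;x)\big).$$
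By linear interpolation, the supremum may be restricted to $\ell y\in\mathbb Z$. The centring terms cancel, so whenever $u+\ell x\in\mathbb Z$,
$$\mathfrak h^\varepsilon(x)-V^\varepsilon(x)=\delta\,D_T(f^\varepsilon,u+\ell x).$$
Between two consecutive such points $x$, the function $\mathfrak h^\varepsilon$ is linear and $V^\varepsilon$ is convex. So their difference stays nonnegative there, and it varies by $O(\delta)$.

Apply Theorem 1 with $A=1$, recalling that $T$ is of order $\varepsilon^{-1}$, and take a union bound over $O(\varepsilon^{-2/3})$ sites. For every $J>0$ this gives
$$V^\varepsilon\le\mathfrak h^\varepsilon\ \text{ on }\mathbb R,\qquad \sup_{|x|\le J}\big(\mathfrak h^\varepsilon(x)-V^\varepsilon(x)\big)\to0\ \text{ in probability}.\tag{4}$$
Theorem 1 is uniform in $f$. Hence (4) holds for arbitrary initial profiles, including random ones independent of the gates.

To pass to the limit in $V^\varepsilon$, we must show that distant $y$ do not contribute. Call a family of random variables $X^\varepsilon$ *tight* if $\limsup_{\varepsilon\to0}\mathbb P(|X^\varepsilon|>a)\to0$ as $a\to\infty$.

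**Lemma 4.** *For all $\lambda>0$ and $J\ge1$, the variables*
$$K^\varepsilon=\sup_{y\in\mathbb R,\ |x|\le J}\big(\mathcal L^\varepsilon(y;x)+\lambda|y|\big)$$
*are tight.*

*Proof.* Fix $\nu\in\mathbb R$. Let $f^\varepsilon$ be independent of the gates, with $f^\varepsilon(0)=0$ and with i.i.d. Bernoulli increments of mean $\rho+\nu/(\delta\ell)$. This mean lies in $(0,1)$ for small $\varepsilon$. Write $B_0^\varepsilon$ and $B^\varepsilon$ for the corresponding functions $\mathfrak h_0^\varepsilon$ and $\mathfrak h^\varepsilon$.

**Step 1: random walk bounds.** The function $B_0^\varepsilon(y)-\nu y$ is a rescaled centred random walk, and $\delta^2\ell$ does not depend on $\varepsilon$. For small $\varepsilon$, Kolmogorov's maximal inequality gives
$$\mathbb P\Big(\sup_{|y|\le r}|B_0^\varepsilon(y)-\nu y|>a\Big)\le\frac{Cr}{a^2}\qquad(r\ge1,\ a>0).$$
Apply this with $(2^ja,\,2^{j-1}a)$ in place of $(r,a)$, and sum over $j\ge0$. For $a\ge1$ this bounds by $8C/a$ the probability that $|B_0^\varepsilon(y)-\nu y|>a+|y|$ for some $y$. By (F2), the displayed inequality also holds with $B^\varepsilon(y)-B^\varepsilon(0)$ in place of $B_0^\varepsilon(y)$. Hence
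$$\sup_{y\in\mathbb R}\big(|B_0^\varepsilon(y)-\nu y|-|y|\big)\quad\text{and}\quad\sup_{|x|\le J}|B^\varepsilon(x)-B^\varepsilon(0)|\quad\text{are tight.}\tag{5}$$

**Step 2: $B^\varepsilon(0)$ is tight.** The idea is that a distant maximiser would make $B^\varepsilon$ steep, which (5) forbids.

Since $\nabla w_y$ is nondecreasing in $y$, (F1) shows that $\mathcal L^\varepsilon(y;x')-\mathcal L^\varepsilon(y;x)$ is nondecreasing in $y$ whenever $x<x'$. For $M>0$ put
$$\Delta_\pm^\varepsilon=\mathcal L^\varepsilon(\pm M;\pm1)-\mathcal L^\varepsilon(\pm M;0).$$
For $\pm y\ge M$, this monotonicity and the inequality in (4) give
$$B_0^\varepsilon(y)+\mathcal L^\varepsilon(y;0)\le B_0^\varepsilon(y)+\mathcal L^\varepsilon(y;\pm1)-\Delta_\pm^\varepsilon\le B^\varepsilon(\pm1)-\Delta_\pm^\varepsilon.\tag{6}$$

By the Input, $\Delta_\pm^\varepsilon$ converges in law to $(2M-1)/(t-s)$ plus the difference of two random variables whose laws do not depend on $M$. Let $\eta>0$. By (5), we can fix $M$ so large that, for all small $\varepsilon$, with probability at least $1-\eta$, the right side of (6) is at most $B^\varepsilon(0)-2$ for both signs.

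On the other hand, by (4), the supremum over all $y$ of the left side of (6) is at least $B^\varepsilon(0)-1$ with probability tending to $1$. When both events occur, this supremum comes from $|y|\le M$. So for small $\varepsilon$, with probability at least $1-2\eta$,
$$\mathcal L^\varepsilon(0;0)\le B^\varepsilon(0)\le1+\max_{|y|\le M}\big(B_0^\varepsilon(y)+\mathcal L^\varepsilon(y;0)\big).$$
For fixed $M$, both bounds are tight by the Input and (5). Since $\eta$ was arbitrary, $B^\varepsilon(0)$ is tight.

**Step 3: conclusion.** By (4), (5) and Step 2, there is a tight family $Z_\nu^\varepsilon$ such that, for all $y\in\mathbb R$ and $|x|\le J$,
$$\mathcal L^\varepsilon(y;x)\le B^\varepsilon(x)-B_0^\varepsilon(y)\le Z_\nu^\varepsilon-\nu y+|y|.$$
Use $\nu=\lambda+1$ for $y\ge0$ and $\nu=-\lambda-1$ for $y\le0$. This gives
$$\mathcal L^\varepsilon(0;0)\le K^\varepsilon\le Z^\varepsilon_{\lambda+1}\vee Z^\varepsilon_{-\lambda-1}.\qquad\square$$

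*Proof of Theorem 2.* Choose $\lambda$ so that (H1) holds for every $i$. For each pair $(i,t)$ in the theorem, let $V_{i,t}^\varepsilon$ be the function $V^\varepsilon$ for the data $\mathfrak h_0^{(i),\varepsilon}$ and the times $s_i<t$. By (4), it suffices to prove the joint convergence for the functions $V^\varepsilon_{i,t}$.

For $J\in\mathbb N$, let $K^\varepsilon_{i,t,J}$ be the variable of Lemma 4 for the times $s_i<t$, with $\lambda+1$ in place of $\lambda$. By the Input and Lemma 4, every sequence $\varepsilon\to0$ has a subsequence along which the countably many objects $\mathcal L^\varepsilon(\cdot,s_i;\cdot,t)$ and $K^\varepsilon_{i,t,J}$ converge jointly in law. The limits are $\mathcal L(\cdot,s_i;\cdot,t)$ and finite random variables. By Skorokhod's representation theorem, we may assume that this convergence is almost sure. The rest of the argument is deterministic.

Fix $i,t,J$ and drop them from the notation. Put $V(x)=\sup_y\,(\mathfrak h_0(y)+\mathcal L(y;x))$, and let $x_\varepsilon\to x$ in $[-J,J]$. By (H3),
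$$\liminf V^\varepsilon(x_\varepsilon)\ge V(x)>-\infty.$$
By (H1) and the definition of $K^\varepsilon$,
$$\mathfrak h_0^\varepsilon(y)+\mathcal L^\varepsilon(y;x_\varepsilon)\le\lambda+K^\varepsilon-|y|\qquad\text{for all }y.$$
These two displays show that the supremum defining $V^\varepsilon(x_\varepsilon)$ is attained at points $y_\varepsilon$ that remain bounded. Pass to a subsequence that realises $\limsup V^\varepsilon(x_\varepsilon)$ and along which $y_\varepsilon$ converges to some $y$. By (H2),
$$\limsup V^\varepsilon(x_\varepsilon)\le\mathfrak h_0(y)+\mathcal L(y;x)\le V(x).$$

Thus $V^\varepsilon(x_\varepsilon)\to V(x)$ whenever $x_\varepsilon\to x$, which implies that $V^\varepsilon\to V$ uniformly on $[-J,J]$. This holds for all $(i,t,J)$ simultaneously, with the same $\mathcal L$. Since the original sequence $\varepsilon\to0$ was arbitrary, the theorem follows. $\square$

## 5. Two remarks

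Neither remark is needed for the proofs above.

**Approximate monotonicity.** If $f\le g$, then Theorem 1 gives $\Phi_tf(x)\le\Phi_tg(x)+D_t(f,x)$. So a form of approximate height monotonicity for S6V, which is an ingredient in [2], is here a consequence.

**One time interval suffices in the Input.** The main theorems of [1] give convergence for a single pair $s<t$, to a rescaled Airy sheet. The joint statement, with the centring of §2.3, then follows in the manner of [1].

Fix $t_0<\dots<t_n$, and let $(\mathcal L_{ij})_{i<j}$ be a subsequential joint limit of the functions $\mathcal L^\varepsilon(\cdot,t_i;\cdot,t_j)$. The $\mathcal L_{i,i+1}$ are independent rescaled Airy sheets, so they may be regarded as increments of one directed landscape $\mathcal L$. The inequality $D\ge0$, applied to an evolved wedge, gives
$$\mathcal L^\varepsilon(y,r;x,t)\ge\mathcal L^\varepsilon(y,r;v,s)+\mathcal L^\varepsilon(v,s;x,t)-O(\delta)\qquad(r<s<t).$$
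By the metric composition law of $\mathcal L$, it follows that $\mathcal L_{ij}\ge\mathcal L(\cdot,t_i;\cdot,t_j)$. The two sides are continuous and have the same one-point laws, so they are equal almost surely.

## References

1. A. Aggarwal, I. Corwin, M. Hegde, *Scaling limit of the colored ASEP and stochastic six-vertex models*, arXiv:2403.01341.
2. A. Aggarwal, I. Corwin, M. Hegde, *KPZ fixed point convergence of the ASEP and stochastic six-vertex models*, arXiv:2412.18117.
3. A. Aggarwal, I. Corwin, D. Schmid, *Periodic directed landscape*, arXiv:2607.18104.
4. A. Aggarwal, *Current fluctuations of the stationary ASEP and six-vertex model*, Duke Math. J. 167 (2018).
5. M. Balázs, T. Seppäläinen, *Order of current variance and diffusivity in the asymmetric simple exclusion process*, Ann. of Math. 171 (2010).
6. E. Cator, L. Pimentel, *On the local fluctuations of last-passage percolation models*, Stochastic Process. Appl. 125 (2015).
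7. D. Dauvergne, J. Ortmann, B. Virág, *The directed landscape*, Acta Math. 229 (2022).
8. D. Dauvergne, L. Zhang, *Characterization of the directed landscape from the KPZ fixed point*, preprint (2024).
9. H. Drillick, L. Haunschmid-Sibitz, *The stochastic six-vertex model speed process*, preprint (2024).
10. H. Drillick, L. Haunschmid-Sibitz, *The censored stochastic six-vertex model and parabolic Kazhdan–Lusztig R-polynomials*, arXiv:2606.12670.
11. P. A. Ferrari, C. Kipnis, E. Saada, *Microscopic structure of travelling waves in the asymmetric simple exclusion process*, Ann. Probab. 19 (1991).
12. T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
13. K. Matetski, J. Quastel, D. Remenik, *The KPZ fixed point*, Acta Math. 227 (2021).
14. M. Nica, J. Quastel, D. Remenik, *One-sided reflected Brownian motions and the KPZ fixed point*, Forum Math. Sigma 8 (2020).
15. J. Quastel, S. Sarkar, *Convergence of exclusion processes and the KPZ equation to the KPZ fixed point*, J. Amer. Math. Soc. 36 (2023).
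16. T. Seppäläinen, *Existence of hydrodynamics for the totally asymmetric simple K-exclusion process*, Ann. Probab. 27 (1999).
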